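\documentclass[sigplan,screen,nonacm]{acmart}
\usepackage{stmaryrd,mathrsfs,mathpartir}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\plam}{\Lambda_\oplus}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}
\newcommand{\mass}[1]{\lVert #1\rVert}
\newcommand{\cxt}{=_{\mathrm{cxt}}}
\newcommand{\app}{=_{\mathrm{app}}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\tame}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\tab}{\mathsf{T}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Jump Tables for the Non-Lazy Probabilistic $\lambda$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Direct Proof that Applicative Bisimilarity is Fully Abstract}

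\begin{abstract}
Curzi and Pagani proved that probabilistic applicative bisimilarity
coincides with contextual equivalence in the untyped probabilistic
$\lambda$-calculus with head reduction. Their argument for completeness
rests on Leventis' characterisation of contextual equivalence by
probabilistic Nakajima trees.

We give a short proof of the same theorem, for open as well as closed
terms. It uses no trees and no separation theorem, and it imports no
result about the calculus. The main step shows that, on head normal
forms, a product of tests is a limit of single tests. To this end we
replace variables by combinators that jump into a table stored deep in
the stack of arguments. By changing the table, a context can test the
outcome of one evaluation several times.
\end{abstract}

\maketitle

\section{Introduction}

In the probabilistic $\lambda$-calculus $\plam$, the term $M\oplus N$
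tosses a fair coin and continues as $M$ or as $N$. Under head reduction,
a term $M$ thus yields a subprobability distribution $\inter M$ of head
normal forms. Its total weight $\mass M$ is the probability that $M$
converges.

There are two natural ways to compare such terms. They are
\emph{contextually equivalent} ($M\cxt N$) if no context gives them
different probabilities of convergence. They are \emph{applicatively
bisimilar} ($M\sim N$) if they are bisimilar, in the sense of Larsen and
Skou~\cite{LS91}, in a Markov chain whose moves are evaluation and
application to an argument. The second notion adapts that of
Abramsky~\cite{Abr90}. One calls $\sim$ \emph{sound} if it is included
in $\cxt$, \emph{complete} if it includes $\cxt$, and \emph{fully
abstract} if both hold.

Whether full abstraction holds depends on the evaluation strategy. It
fails for lazy call-by-name~\cite{DSA14}. It holds for
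call-by-value~\cite{CD14}, and also for lazy call-by-name with a
\texttt{let} operator~\cite{KP19}. Both positive results go through the
description of bisimilarity by tests~\cite{LS91,BMOW05}. These tests are
closed under products, and to program a product one evaluates a term once
and then examines the result several times. Pure call-by-name has no
primitive for this.

Curzi and Pagani~\cite{CP20} showed that full abstraction nevertheless
holds for head reduction. They avoid products of tests by appealing to a
theorem of Leventis~\cite{Lev18}: two terms are contextually equivalent
exactly when they have the same probabilistic Nakajima tree. That theorem
also underlies the fully abstract denotational models of the
calculus~\cite{ClP18,LP19}. We know of no proof of the result
of~\cite{CP20} that does without it.

This paper gives such a proof (Theorem~\ref{thm:fa}). Call \emph{test} a
function $H\mapsto\mass{HP_1\ldots P_a}$ on closed head normal forms. We
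show that a product of tests is a limit of tests. Contextually equivalent
terms therefore give the same expectation to every polynomial in the
tests. Polynomials approximate the indicator function of an equivalence
class, so the two terms give each class the same probability. This is
what bisimilarity requires.

The obstacle to multiplying tests is that substitution cannot be undone.
A context gains control over $\lambda x.xM_1\ldots M_m$ by supplying a
term for $x$, but that term also replaces $x$ inside $M_1,\ldots,M_m$,
where different tests need different values. Our solution is to replace
$x$ by a combinator with no behaviour of its own, which passes control to
an entry far down the stack of arguments. The meaning of $x$ is then set
by the stack, and the context can set it afresh for each test. One
contraction estimate proves this correct in the limit
(Lemma~\ref{lem:sim}). It takes the place of the trees, of the Separation
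Theorem and of its converse.

Several ingredients are borrowed. Replacing variables by combinators of
large arity is B\"ohm's technique~\cite{Boh68,Bar84}, and our jumps are
variants of his permutators. The technique was used with probabilities by
Dal Lago, Sangiorgi and Alberti~\cite{DSA14} and by
Leventis~\cite{Lev18}, whose separation proof is the closest relative of
our argument. Letting a term diverge with a small probability at each
use is the \emph{taming} of Ehrhard~\cite{Ehr19}. Passing from products
of tests to equivalence classes is a standard moment argument. For
soundness we use, like~\cite{CP20}, a Context Lemma in the style of
Milner~\cite{Mil77}, here stated with substitutions and stacks as
in~\cite{MT91}. The probabilistic assignments of~\cite{DSA14,CP20} are
not needed, since we treat bisimilarity directly and do not pass through
similarity. What we believe to be new is the table on the stack, and its
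use in Lemmas~\ref{lem:sim} and~\ref{lem:key}.

\paragraph{Notation.}
A \emph{distribution} on a countable set is a non-negative function
$\mathscr D$ whose sum is at most $1$. Distributions are ordered and
added pointwise. We write $\bot$ for the zero distribution, identify a
point with the distribution concentrated on it, and put
$\mathscr D(E)=\sum_{s\in E}\mathscr D(s)$. For functions $f_K$ with
values in $[0,1]$ we use the reverse Fatou inequality
\[
 \limsup_K\sum_s\mathscr D(s)f_K(s)\le\sum_s\mathscr D(s)\limsup_K f_K(s),
\]
and dominated convergence, which gives equality of the limits when
$(f_K)$ converges pointwise.

\section{Preliminaries}

We recall the calculus and the two equivalences. The only operational
property needed later is Lemma~\ref{lem:fact}.

\subsection{The Probabilistic $\lambda$-calculus}

Terms are built from a countably infinite set of variables by
\[
 M,N ::= x \mid \lambda x.M \mid MN \mid M\oplus N,
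\]
and are taken up to renaming of bound variables. We put
$\mathbf I\triangleq\lambda x.x$ and
$\mathbf\Omega\triangleq(\lambda x.xx)(\lambda x.xx)$.

A \emph{stack} $\pi=P_1\ldots P_a$ is a finite sequence of terms, possibly
open, and $\#\pi=a$ is its length. The letters $\pi,\rho,\kappa,S$ denote
stacks. Juxtaposition of stacks is concatenation, $P^n$ is the stack of
$n$ copies of $P$, and $M\pi$ is the term $MP_1\ldots P_a$. A
\emph{substitution} $\theta$ maps variables to terms. It acts on terms
and stacks simultaneously and without capture. We read $M\theta\,\pi$ as
$M\theta$ applied to $\pi$.

Every term $M$ is uniquely of the form $\lambda x_1\ldots x_m.R\pi$,
where $R$ is a variable, a redex $(\lambda y.P)Q$ or a sum
$P_1\oplus P_2$. In the first case $M$ is a \emph{head normal form} (hnf)
with \emph{head variable} $R$. The letter $H$ always denotes an hnf.
Otherwise $M$ has two \emph{reducts} $M_{(1)}$ and $M_{(2)}$. For a sum,
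$M_{(j)}$ is obtained by replacing $R$ with $P_j$. For a redex, both are
obtained by replacing $R$ with $P[Q/y]$, and we speak of a
\emph{$\beta$-step}. We write $M\red N$ if finitely many $\beta$-steps
lead from $M$ to $N$.

The distribution of the hnfs reached within $n\in\mathbb Z$ steps is
\[
 \inter M_n\triangleq
 \begin{cases}
  \bot & \text{if } n<0,\\
  M & \text{if } n\ge0 \text{ and $M$ is an hnf},\\
  \half\sum_{j=1}^2\inter{M_{(j)}}_{n-1} & \text{otherwise}.
 \end{cases}
\]
It increases with $n$, and $\inter M\triangleq\sup_n\inter M_n$. We write
$\mass M_n$ and $\mass M$ for the sums of these distributions. This is
the head reduction semantics of~\cite{EPT11,Lev18}. Curzi and Pagani
present it by equivalent big-step rules. Appendix~\ref{app} proves that
equivalence again, so our theorem holds for either presentation.

The following facts are immediate, and we use them freely:
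\begin{itemize}
\item $\inter{\lambda x.M}_n=\lambda x.\inter M_n$, so
      $\mass{\lambda x.M}=\mass M$;
\item if $M\red N$ then $\inter M=\inter N$;
\item $\inter{(M\oplus N)\pi}=\half\inter{M\pi}+\half\inter{N\pi}$, and
      $\mass{\mathbf\Omega\pi}=0$;
\item an hnf applied to a stack of variables reaches an hnf by
      $\beta$-steps, since these steps only replace variables by
      variables.
\end{itemize}

\begin{lem}[Factorisation]\label{lem:fact}
Let $A$ be a term, $\theta$ a substitution and $\pi$ a stack.
\begin{enumerate}[(1)]
\item If $A$ is not an hnf, then for every $n$,
\[
 \textstyle\inter{A\theta\,\pi}_n=\half\sum_j\inter{A_{(j)}\theta\,\pi}_{n-1}.
\]
\item $\inter{A\theta\,\pi}=\sum_H\inter A(H)\cdot\inter{H\theta\,\pi}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $A=\lambda x_1\ldots x_m.B$, where $B$ is a redex or a sum
applied to a stack, and let $l=\min(m,\#\pi)$. In $l$ $\beta$-steps,
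$A\theta\,\pi$ reaches $A'=\lambda x_{l+1}\ldots x_m.B\theta'\,\pi'$ for
some $\theta'$ and $\pi'$. In the same way $A_{(j)}\theta\,\pi$ reaches
$\lambda x_{l+1}\ldots x_m.B_{(j)}\theta'\,\pi'$, which is $A'_{(j)}$.
So both sides equal $\half\sum_j\inter{A'_{(j)}}_{n-l-1}$.

(2) Let $p_k(A,H)=\inter A_k(H)-\inter A_{k-1}(H)$. We claim that
\begin{equation}\label{eq:count}
 \inter{A\theta\,\pi}_n=\sum_{k\ge0}\sum_H p_k(A,H)\cdot\inter{H\theta\,\pi}_{n-k}.
\end{equation}
This is trivial if $n<0$ or $A$ is an hnf. Otherwise it follows from (1)
by induction on $n$, because $p_0(A,H)=0$ and
$p_k(A,H)=\half\sum_jp_{k-1}(A_{(j)},H)$. Now let $n\to\infty$ and use
monotone convergence.
\end{proof}

\subsection{Contextual Equivalence}

A \emph{context} is given by
\[
 \mathcal C::=[\cdot]\mid\lambda x.\mathcal C\mid\mathcal CL\mid L\mathcal C
 \mid\mathcal C\oplus L\mid L\oplus\mathcal C,
\]
where $L$ is any term. Filling the hole may capture variables. We put
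$M\cxt N$ if $\mass{\mathcal C[M]}=\mass{\mathcal C[N]}$ for every
$\mathcal C$.

\subsection{Probabilistic Applicative Bisimilarity}

\begin{defn}[\cite{CP20}]
The \emph{$\plam$-Markov chain} has a state $M$ for each closed term, and
a further state $\widetilde H$ for each closed hnf. Its labels are $\tau$
and the closed terms. Its transition probabilities are
\[
 \mathcal P(M,\tau,\widetilde H)=\inter M(H),\qquad
 \mathcal P(\widetilde{\lambda x.B},P,B[P/x])=1,
\]
and $0$ in all other cases. A \emph{bisimulation} is an equivalence
$\mathcal R$ on states such that $s\mathrel{\mathcal R}t$ implies
$\mathcal P(s,l,E)=\mathcal P(t,l,E)$ for every label $l$ and every
$\mathcal R$-class $E$. \emph{Bisimilarity} $\sim$ is the union of all
bisimulations.
\end{defn}

If the free variables of $M$ and $N$ are among $\vec x$, then $M\sim N$
means $\lambda\vec x.M\sim\lambda\vec x.N$.

\section{Soundness}

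We link the two equivalences through a third one. We write $M\app N$ if
$\mass{M\theta\,\pi}=\mass{N\theta\,\pi}$ for all substitutions $\theta$
and all stacks $\pi$. For closed terms only the stacks matter.

\subsection{Context Lemma}

The next lemma is needed here with $\delta=1$, and in
Section~\ref{sec:fa} with $\delta<1$ as well.

\begin{lem}\label{lem:comp}
Let $\theta=[P_1/x_1,\ldots,P_a/x_a]$ and
$\theta'=[Q_1/x_1,\ldots,Q_a/x_a]$, where no $x_i$ is free in any $P_j$
or $Q_j$. Let $0<\delta\le1$, and suppose that
$\delta\mass{P_i\pi}\le\mass{Q_i\pi}$ for all $i$ and $\pi$. Then, for
every term $A$ and every $n\ge-1$,
\[
 \delta^{n+1}\mass{A\theta}_n\le\mass{A\theta'}.
\]
\end{lem}

\begin{proof}
By induction on $n$, the case $n=-1$ being trivial. Say that $A$ is a
\emph{call} if it is an hnf whose head variable is a free $x_i$.

If $A$ is not a call, we have the stronger bound
$\delta^n\mass{A\theta}_n\le\mass{A\theta'}$. Indeed, if $A$ is an hnf
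then so is $A\theta'$, and otherwise Lemma~\ref{lem:fact}(1) and the
induction hypothesis apply.

Let $A=\lambda\vec u.x_iS$ be a call, with $\vec u$ fresh, and put
$A'=\lambda\vec u.P_iS$. Then $A'\theta=A\theta$. Moreover $A'$ is not a
call, as its leftmost variable occurrence lies in $P_i$. Hence
\begin{align*}
 \mass{A\theta'}=\mass{Q_i(S\theta')}&\ge\delta\mass{P_i(S\theta')}\\
 &=\delta\mass{A'\theta'}\ge\delta^{n+1}\mass{A\theta}_n.\qedhere
\end{align*}
\end{proof}

\begin{lem}[Context Lemma]\label{lem:context}
If $M\app N$ then $M\cxt N$.
\end{lem}

\begin{proof}
It suffices to check that each constructor of contexts preserves $\app$.
This is immediate for $[\cdot]L$, $[\cdot]\oplus L$ and
$L\oplus[\cdot]$.

For abstraction, $\mass{(\lambda x.M)\theta\,\pi}=\mass{M\theta'\pi'}$,
where $\theta'$ is $\theta$ modified at $x$. It sends $x$ to $P$ if
$\pi=P\pi'$, and to a fresh variable if $\pi=\pi'$ is empty. The same
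equation holds for $N$.

For $L[\cdot]$, take $y$ fresh and $A=(L\theta)\,y\,\pi$. Then
$(LM)\theta\,\pi=A[M\theta/y]$ and $(LN)\theta\,\pi=A[N\theta/y]$. These
converge with equal probability, by Lemma~\ref{lem:comp} used in both
directions with $\delta=1$.
\end{proof}

\subsection{The Soundness Theorem}

\begin{lem}\label{lem:bisim-app}
For closed $M$ and $N$, if $M\sim N$ then $M\app N$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be a bisimulation. We first treat closed stacks $\pi$,
and show by induction on $\#\pi$ that:
\begin{enumerate}[(a)]
\item $\widetilde H\mathrel{\mathcal R}\widetilde{H'}$ implies
      $\mass{H\pi}=\mass{H'\pi}$;
\item $M\mathrel{\mathcal R}N$ implies $\mass{M\pi}=\mass{N\pi}$.
\end{enumerate}
In (a), both sides are $1$ if $\pi$ is empty. Let $\pi=P\pi'$,
$H=\lambda x.B$ and $H'=\lambda x.B'$. The label $P$ gives
$B[P/x]\mathrel{\mathcal R}B'[P/x]$, and we apply (b) to $\pi'$. For (b),
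Lemma~\ref{lem:fact}(2) gives $\mass{M\pi}=\sum_H\inter M(H)\mass{H\pi}$.
By (a), this sum depends only on the numbers $\mathcal P(M,\tau,E)$,
where $E$ ranges over the $\mathcal R$-classes.

To pass to open stacks, let $\varepsilon_K$ send every variable to
$\lambda z_1\ldots z_K.\mathbf I$. For an hnf $H=\lambda\vec u.yS$ we
have $\mass{H\varepsilon_K}=1$ as soon as $K\ge\#S$. By
Lemma~\ref{lem:fact}(2) and dominated convergence,
$\mass{A\varepsilon_K}\to\mass A$ for every term $A$. Since
$\pi\varepsilon_K$ is closed, $M\mathrel{\mathcal R}N$ gives
\[
 \mass{M\pi}=\lim_K\mass{M(\pi\varepsilon_K)}
 =\lim_K\mass{N(\pi\varepsilon_K)}=\mass{N\pi}.\qedhere
\]
\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
For all $M,N\in\plam$, if $M\sim N$ then $M\cxt N$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:bisim-app}, the closures $\lambda\vec x.M$ and
$\lambda\vec x.N$ are related by $\app$. Since
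$(\lambda\vec x.M)(\vec x\theta)\pi\red M\theta\,\pi$, and likewise for
$N$, we get $M\app N$. Lemma~\ref{lem:context} concludes.
\end{proof}

\section{Full Abstraction}\label{sec:fa}

For completeness we must show that $\app$ is a bisimulation. If closed
terms satisfy $M\app N$, then every test $H\mapsto\mass{H\pi}$ has the
same expectation under $\inter M$ and $\inter N$. We need the same for
products of tests.

\begin{exmp}
Take the terms $M=\lambda x.x(\mathbf\Omega\oplus\mathbf I)$ and
$N=\lambda x.(x\mathbf\Omega\oplus x\mathbf I)$ from~\cite{CP20}. The
test $H\mapsto\mass{H\mathbf I}$ has expectation $\half$ under both
$\inter M$ and $\inter N$. Its square has expectation $\frac14$ under
$\inter M$ and $\half$ under $\inter N$.
\end{exmp}

\subsection{Jump Tables}

Fix distinct variables $x_1,\ldots,x_a$. The following objects depend on
an integer $K\ge1$, which we leave implicit. For $0\le i\le a$, the
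\emph{jump} $J_i$ is the closed term
\[
 J_i\triangleq\lambda z_1\ldots z_r.\,z_r\,z_1\ldots z_r,
 \qquad r=3K(i+1).
\]
It passes control to the $r$-th entry of the stack, and leaves the stack
unchanged. The \emph{table} of the terms $R_0,\ldots,R_a$ is the stack
\[
 \tab(R_0,\ldots,R_a)\triangleq R_0^{3K}R_1^{3K}\ldots R_a^{3K}.
\]
The substitution $\sigma$ sends $x_i$ to $J_i$ for $1\le i\le a$, and
\emph{every other variable} to $J_0$.

\begin{lem}\label{lem:jump}
Let $H=\lambda u_1\ldots u_n.yS$, where no $u_j$ is among
$x_1,\ldots,x_a$, and let $i$ be the index with $y\sigma=J_i$. Let
$T=\tab(R_0,\ldots,R_a)$. If $n\le l$ and $\#S+l-n<3K$, then for every
stack $\rho$,
\[
 H\sigma\;J_0^{\,l}\,T\rho\;\red\;R_i\,(S\sigma)\,J_0^{\,l-n}\,T\rho.
\]
\end{lem}

\begin{proof}
The first $n$ steps replace each $u_j$ by $J_0=u_j\sigma$, and lead to
$J_i\,(S\sigma)\,J_0^{\,l-n}\,T\rho$. Fewer than $3K$ entries precede
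$T$, so entry number $3K(i+1)$ lies in the block $R_i^{3K}$.
\end{proof}

Thus $J_i$ acts as $R_i$, provided the table stays within reach. A long
computation may break this condition, so we make long computations
unlikely. Define the \emph{tamed} terms
$\tame P0\triangleq\mathbf\Omega$ and
$\tame P{d+1}\triangleq P\oplus\tame Pd$, and tame stacks entrywise.
Taming commutes with substitution, and
\begin{equation}\label{eq:tame}
 \mass{\tame Pd\pi}=\delta\mass{P\pi},\qquad\text{where }\delta=1-2^{-d}.
\end{equation}

For a sequence of terms $(C_K)$, defined for all large $K$, we write
$C_K\leadsto c$ if
\[
 \lim_{K\to\infty}\;\sup_\rho\,\bigl|\,\mass{C_K\,\rho}-c\,\bigr|=0,
\]
where $\rho$ ranges over all stacks. For example, $w\leadsto1$ for a
variable $w$.

The next lemma says that a table simulates a substitution. When the
simulated computation converges, control passes to the first block of
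the table, so the probabilities multiply.

\begin{lem}[Simulation]\label{lem:sim}
Let $\pi=P_1\ldots P_a$ be a stack in which no $x_i$ is free, let
$d\ge1$, and let $C_K\leadsto c$. Put
\[
 \theta=[\tame{P_1}d/x_1,\ldots,\tame{P_a}d/x_a],\qquad
 T=\tab(C_K,\tame\pi d\sigma).
\]
Then, for every term $A$ and every $e\in\mathbb Z$,
\[
 A\sigma\;J_0^{K+e}\,T\;\leadsto\;c\cdot\mass{A\theta}.
\]
\end{lem}

\begin{proof}
Consider the error
\[
 \Delta(A,e)\triangleq\limsup_K\;\sup_\rho\,
 \bigl|\,\mass{A\sigma\,J_0^{K+e}\,T\rho}-c\mass{A\theta}\,\bigr|,
\]
and let $\Delta^*\le1$ be its supremum over all $A$ and $e$. We show that
$\Delta^*\le\delta\Delta^*$ for $\delta=1-2^{-d}$, so that $\Delta^*=0$.

Apply Lemma~\ref{lem:fact}(2) to both probabilities. The reverse Fatou
inequality then gives
\[
 \Delta(A,e)\le\sum_H\inter A(H)\cdot\Delta(H,e).
\]
So it suffices to prove $\Delta(H,e)\le\delta\Delta^*$ for an hnf
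$H=\lambda u_1\ldots u_n.yS$. Choose the $u_j$ fresh, and let
$y\sigma=J_i$. For all large $K$, Lemma~\ref{lem:jump} applies with
$l=K+e$, whatever $\rho$ is.

If $i=0$, then $H\sigma\,J_0^{K+e}\,T\rho\red C_K\,\rho'$ for some stack
$\rho'$. Also $H\theta$ is an hnf, so $c\mass{H\theta}=c$. Since
$C_K\leadsto c$, we get $\Delta(H,e)=0$.

If $i\ge1$, then $y=x_i$ and the jump lands on $\tame{P_i}d\sigma$.
By~\eqref{eq:tame}, and since $P_i\theta=P_i$,
\begin{align*}
 \mass{H\sigma\,J_0^{K+e}\,T\rho}
   &=\delta\,\mass{(P_iS)\sigma\,J_0^{K+e-n}\,T\rho},\\
 \mass{H\theta}&=\delta\,\mass{(P_iS)\theta}.
\end{align*}
Hence $\Delta(H,e)=\delta\,\Delta(P_iS,e-n)\le\delta\Delta^*$.
\end{proof}

We can now multiply tests. A first table catches the head variable of an
hnf and copies its arguments. Each copy is then run against a table of
its own.

\begin{lem}[Key Lemma]\label{lem:key}
Let $\pi_1,\ldots,\pi_k$ be stacks of the same length $a$, and let
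$d\ge1$. There are stacks $\kappa_K$ such that, for every closed hnf $H$,
\[
 \lim_{K\to\infty}\mass{H\kappa_K}=\prod_{j=1}^k\mass{H\tame{\pi_j}d}.
\]
\end{lem}

\begin{proof}
Choose $\vec x=x_1\ldots x_a$ not free in any $\pi_j$, and let
$\theta_j=[\tame{\pi_j}d/\vec x]$. With fresh variables
$v,w,z_1,\ldots,z_K$, define
\begin{align*}
 B_0&\triangleq w,\\
 B_j&\triangleq v\;\tab(B_{j-1},\tame{\pi_j}d\sigma) &&(1\le j\le k),\\
 D_i&\triangleq\lambda z_1\ldots z_K.\,B_k[J_iz_1\ldots z_K/v] &&(0\le i\le a),\\
 \kappa_K&\triangleq J_1\ldots J_a\;J_0^{2K}\;\tab(D_0,\ldots,D_a).
\end{align*}

Let $H$ be a closed hnf. Then $H\vec x\red H'$ for some hnf
$H'=\lambda u_1\ldots u_n.yS$, with the $u_j$ fresh. Put $A=yS$ and
$m=\#S$, and let $y\sigma=J_i$. Since $\inter{H\vec x}=H'$,
Lemma~\ref{lem:fact}(2) gives
\begin{align*}
 \mass{H\tame{\pi_j}d}&=\mass{H'\theta_j}=\mass{A\theta_j},\\
 \mass{H\kappa_K}&=\mass{H'\sigma\,J_0^{2K}\,T},
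   \qquad T=\tab(D_0,\ldots,D_a).
\end{align*}
Let $K>\max(m,n)$. By Lemma~\ref{lem:jump} and $K$ further $\beta$-steps,
\begin{align*}
 H'\sigma\,J_0^{2K}\,T&\red D_i\,(S\sigma)\,J_0^{2K-n}\,T\\
 &\red B_k[V/v]\;J_0^{K+m-n}\,T,
\end{align*}
where $V=J_i\,(S\sigma)\,J_0^{K-m}=A\sigma\,J_0^{K-m}$.

Now $B_0[V/v]=w\leadsto1$. As $\tame{\pi_j}d\sigma$ is closed,
\[
 B_j[V/v]=A\sigma\;J_0^{K-m}\;\tab\bigl(B_{j-1}[V/v],\tame{\pi_j}d\sigma\bigr).
\]
Applying Lemma~\ref{lem:sim} with $e=-m$ for $j=1,\ldots,k$ in turn, we
obtain $B_k[V/v]\leadsto\prod_j\mass{A\theta_j}$. This limit is uniform
in the stack that follows, so $\mass{H\kappa_K}$ has the same limit.
\end{proof}

\subsection{The Completeness Theorem}

\begin{lem}\label{lem:moments}
Let $M$ and $N$ be closed, with $M\app N$. For all stacks
$\pi_1,\ldots,\pi_k$, the function $f(H)=\prod_j\mass{H\pi_j}$ satisfies
\begin{equation}\label{eq:exp}
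 \sum_H\inter M(H)f(H)=\sum_H\inter N(H)f(H).
\end{equation}
\end{lem}

\begin{proof}
Both sums range over closed hnfs. Consider the functions from closed hnfs
to $[0,1]$ that satisfy~\eqref{eq:exp}. They include every test, by
Lemma~\ref{lem:fact}(2), and they are closed under pointwise limits, by
dominated convergence.

Lemma~\ref{lem:fact}(2) gives $\mass{Aw}=\mass A$ for every term $A$ and
variable $w$. So we may pad the $\pi_j$ with variables to a common length
$a$. By Lemma~\ref{lem:key}, the function
$f_d(H)=\prod_j\mass{H\tame{\pi_j}d}$ then satisfies~\eqref{eq:exp} for
each $d\ge1$.

It remains to see that $f_d\to f$. Apply Lemma~\ref{lem:comp} to the term
$Hx_1\ldots x_a$ in both directions, using~\eqref{eq:tame}. For every $n$
this gives
\[
 (1-2^{-d})^{n+1}\mass{H\pi_j}_n\le\mass{H\tame{\pi_j}d}\le\mass{H\pi_j}.
\]
Let $d\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{lem}\label{lem:classes}
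Let $M$ and $N$ be closed, with $M\app N$. Then
$\inter M(E)=\inter N(E)$ for every $\app$-class $E$ of closed hnfs.
\end{lem}

\begin{proof}
Fix $H_0\in E$ and an enumeration $\pi_1,\pi_2,\ldots$ of all stacks. Put
\[
 g_n(H)\triangleq\prod_{j=1}^n
 \Bigl(1-\bigl(\mass{H\pi_j}-\mass{H_0\pi_j}\bigr)^2\Bigr)^{n}\in[0,1].
\]
This is a polynomial in the tests, and the constant $1$ is the test given
by the empty stack. So $g_n$ satisfies~\eqref{eq:exp}, by
Lemma~\ref{lem:moments} and linearity. If $H\in E$ then $g_n(H)=1$.
Otherwise some test separates $H$ from $H_0$, and $g_n(H)\to0$. The claim
follows by dominated convergence.
\end{proof}

\begin{thm}[Full abstraction]\label{thm:fa}
For all $M,N\in\plam$,
\[
 M\cxt N\quad\Longleftrightarrow\quad M\sim N.
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:sound} gives the implication from right to left.

For the converse, let $\mathcal R$ relate closed terms $L$ and $L'$ when
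$L\app L'$, and states $\widetilde H$ and $\widetilde{H'}$ when
$H\app H'$. This equivalence is a bisimulation. Indeed, terms have only
$\tau$-transitions, and these match by Lemma~\ref{lem:classes}. The other
states have only transitions labelled by closed terms $P$. These match
because $\lambda x.B\app\lambda x.B'$ implies $B[P/x]\app B'[P/x]$, as
$\mass{B[P/x]\,\pi}=\mass{(\lambda x.B)P\pi}$.

Now let $M\cxt N$, and let $\vec x$ contain the free variables of both
terms. The contexts $(\lambda\vec x.[\cdot])\pi$ show that
$\lambda\vec x.M\app\lambda\vec x.N$. So these closed terms are related
by $\mathcal R$, and $M\sim N$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:key} is where it matters that values are hnfs. An hnf
passes control to its head variable without tossing a coin, so the
arguments copied by $D_i$ describe one outcome of the evaluation. A lazy
value such as $\lambda xy.(x\oplus y)$ can still toss a coin after it has
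received its arguments.
\end{rem}

\section{Conclusion}

We have proved the full abstraction theorem of~\cite{CP20} from the
definition of head reduction. The proof also explains why no sampling
primitive is needed. With jump tables, pure call-by-name contexts can
already test one outcome of an evaluation several times, up to an error
that vanishes in the limit.

Our argument concerns the equivalences only. It does not reprove
Leventis' description of $\cxt$ by trees~\cite{Lev18}, nor the results
of~\cite{CP20} on similarity and the contextual preorder.

\appendix

\section{The Big-Step Presentation}\label{app}

In~\cite{CP20}, the semantics of $M$ is defined as the supremum of the
distributions $\mathscr D$ for which $M\Downarrow\mathscr D$ is derivable
by the rules below. An hnf is \emph{neutral} if it is not an abstraction.
\begin{mathpar}
\inferrule{ }{M\Downarrow\bot}\and
\inferrule{ }{x\Downarrow x}\and
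\inferrule{M\Downarrow\mathscr D}{\lambda x.M\Downarrow\lambda x.\mathscr D}\and
\inferrule{M\Downarrow\mathscr D\\ N\Downarrow\mathscr E}
          {M\oplus N\Downarrow\half\mathscr D+\half\mathscr E}\and
\inferrule{M\Downarrow\mathscr D\\
           B[N/x]\Downarrow\mathscr E_B\text{ whenever }\mathscr D(\lambda x.B)>0}
          {MN\Downarrow\textstyle\sum_{\lambda x.B}\mathscr D(\lambda x.B)\cdot\mathscr E_B
           +\sum_{H\text{ neutral}}\mathscr D(H)\cdot HN}
\end{mathpar}
Curzi and Pagani show that this agrees with head reduction. Here is a
proof from Lemma~\ref{lem:fact}.

\begin{prop}
$\inter M=\sup\{\mathscr D\mid M\Downarrow\mathscr D\}$ for every term $M$.
\end{prop}

\begin{proof}
First, $M\Downarrow\mathscr D$ implies $\mathscr D\le\inter M$, by
induction on the derivation. Only application needs comment. By
Lemma~\ref{lem:fact}(2), $\inter{MN}=\sum_H\inter M(H)\inter{HN}$. Here
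$\inter{HN}$ is $\inter{B[N/x]}$ if $H=\lambda x.B$, and it is $HN$ if
$H$ is neutral.

Conversely, for all $n\ge-1$ and $M$ we find $\mathscr D$ with
$M\Downarrow\mathscr D$ and $\inter M_n\le\mathscr D$. We use induction
on $n$ and then on the size of $M$. For $n=-1$ take $\bot$. Variables,
abstractions and sums follow from the corresponding rules. For an
application $MN$, the inner hypothesis gives $M\Downarrow\mathscr D$ with
$\inter M_n\le\mathscr D$. The outer one gives
$B[N/x]\Downarrow\mathscr E_B$ with
\[
 \inter{(\lambda x.B)N}_n=\inter{B[N/x]}_{n-1}\le\mathscr E_B.
\]
By~\eqref{eq:count},
\[
 \inter{MN}_n\le\sum_H\inter M_n(H)\inter{HN}_n
 \le\sum_H\mathscr D(H)\inter{HN}_n,
\]
and this is bounded by the distribution that the rule for application
derives for $MN$.
\end{proof}

\end{document}
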